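\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dint}{d_{\mathrm{int}}}
\newcommand{\dret}{d_{\mathrm{r\text{-}int}}}
\newcommand{\sdint}{\bar d_{\mathrm{int}}}
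\newcommand{\sdret}{\bar d_{\mathrm{r\text{-}int}}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of Lagrangian approximability]{A short proof of approximability for Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrosioni, Biran and Cornea proved that three classes of Lagrangians are approximable in filtered Fukaya categories: closed exact Lagrangians in a cotangent disk bundle and, up to retracts, equators on the sphere and non-contractible circles on the torus. This paper gives a shorter proof of all three statements. In the first case, a Hofer-small isotopy makes the Lagrangian meet the disk bundle in fibers, and Stokes' theorem turns this into a cone decomposition. In the other two, the retraction is written down from a contracting homotopy of one acyclic twisted complex, and the only thing to check is that a certain trace is a unit. The proof uses no Lefschetz fibrations, sheaves, Hochschild homology or open-closed maps.
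\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of results}
Let $(M,\omega)$ be a symplectic manifold, and consider a class of Lagrangian submanifolds of $M$ with the spectral metric $d_\gamma$. Such a metric space generally has no finite $\epsilon$-nets for small $\epsilon$ \cite{ABC,GVZ}. Ambrosioni, Biran and Cornea \cite{ABC} found a substitute. They regard the Lagrangians as objects of a triangulated persistence category (TPC) and ask for $\epsilon$-nets that are finitely generated.

In the definition below, $\sdint$ is the shift invariant interleaving distance and $\sdret$ is its retract version. The symbol $\langle\F\rangle$ denotes the smallest full sub-TPC that contains $\F$ and is closed under $0$-isomorphisms. These notions are recalled in \S\ref{subsec:tpc}.

\begin{dfn}[\cite{ABC}]\label{def:approx}
A pseudo-metric space $(X,d)$ is \emph{TPC approximable} if there is a constant $A\geq1$ with the following property. For all $0<\eta<\epsilon$ there are a TPC $\C$, a map $\Phi$ from $X$ to the objects of $\C$, and a finite family $\F$ of objects such that, for all $x,y\in X$:
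\begin{itemize}
\item[i.] $A^{-1}d(x,y)-\eta\leq\sdint(\Phi(x),\Phi(y))\leq A\,d(x,y)+\eta$;
\item[ii.] $\sdint(\Phi(x),\langle\F\rangle)<\epsilon$.
\end{itemize}
It is \emph{TPC retract approximable} if this holds with $\sdret$ in place of $\sdint$ at point ii.
\end{dfn}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{ABC}.

\begin{mainthm}[Ambrosioni--Biran--Cornea]\label{thm:main}
\leavevmode
\begin{itemize}
\item[i.] Let $N$ be a closed connected Riemannian manifold. The space of closed exact Lagrangians in its unit cotangent disk bundle is TPC approximable, by finite families of fibers.
\item[ii.] The space of equators in $S^2$ is TPC retract approximable, by finite families of great circles through the two poles.
\item[iii.] The space of non-contractible embedded circles in $\mathbb T^2$ is TPC retract approximable, by families made of one latitude and finitely many longitudes.
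\end{itemize}
The metric is $d_\gamma$, extended at point iii to pairs that are not Hamiltonian isotopic as in \S\ref{subsec:spectral}. In each case $A=2$, the TPC is a category of filtered modules over the filtered Fukaya category, and $\Phi$ is the Yoneda embedding.
\end{mainthm}

The paper \cite{ABC} also has versions of this theorem that keep track of the comparison functors between different perturbation data. For a given family on a surface, its error bound is half of ours. These refinements are not part of Theorem \ref{thm:main} and are not pursued here.

\subsection{Overview of the main ingredients and of earlier work}
There are two earlier proofs of point i. The one in \cite{ABC} builds special Morse functions and extends them to Lefschetz fibrations by a theorem of Giroux. It then doubles the singularities and applies a filtered version of the Dehn twist exact triangle. Guillermou, Viterbo and Zhang \cite{GVZ} use a \v Cech resolution in the Tamarkin category, and return to the Fukaya category through an $\infty$-categorical enhancement of sheaf quantization.

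Our proof stays inside $T^*N$. We translate the Lagrangian by $df$, where $f$ is small but is steep away from a few small balls. We then contract these balls. The resulting Lagrangian meets the disk bundle in a union of fibers, and the values of its primitive on these fibers filter its Floer complex.

The use of a small, steep function comes from \cite{ABC}. Here the function need not be Morse, so it can be obtained by smoothing a piecewise linear one. The cost of the contraction is controlled by an observation of Usher \cite{Us}. The filtration comes from the integrated maximum principle of Abouzaid and Seidel \cite[Lemma 7.2]{AS}. Ganatra, Pardon and Shende \cite{GPS} use action filtrations of this kind to produce twisted complexes in wrapped Fukaya categories.

For points ii and iii, \cite{ABC} develops a persistence version of Abouzaid's generation criterion \cite{Ab1}. This involves Hochschild homology, open-closed and closed-open maps, a coproduct and moduli spaces of annuli. We replace all of these by linear algebra in characteristic $2$. Suppose that $E$ is an $r$-acyclic twisted complex in which every curve occurs an even number of times. For any curve $K$ in general position we write down maps $K\to C\to K$, where $C$ is built from the curves in $E$, whose levels add up to about $r$. Their composite is a scalar $\tau$. This scalar is a trace, and it does not depend on $K$. We compute it on one convenient curve, by counting triangles or rectangles.

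The trace plays the role of the Cardy relation in \cite{Ab1}; compare Shklyarov's algebraic pairing \cite{Sh}. It can also be viewed as the first variation of a Reidemeister torsion. The approximating families are those of \cite{ABC}, and the count of rectangles is a standard one on the torus; compare \cite{Po}.

We take only definitions from \cite{ABC}. The main outside input is Ambrosioni's construction of the filtered Fukaya category \cite{Amb}, which is needed to state the theorem.

\subsection{Structure of the paper}
In \S\ref{sec:tpc} we fix the setting and prove the estimate at point i of Definition \ref{def:approx}. Point i of Theorem \ref{thm:main} is proved in \S\ref{sec:nearby}. Points ii and iii are proved in \S\ref{sec:surfaces}, which does not depend on \S\ref{sec:nearby}.

\section{Triangulated persistence categories and Fukaya categories}\label{sec:tpc}

All coefficients have characteristic $2$, so there are no signs.

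\subsection{Interleavings and cones}\label{subsec:tpc}
We refer to \cite{BCZ} for TPCs. In a TPC the morphisms form persistence modules $\hom^r(X,Y)$, $r\in\R$. There are shift functors $\Sigma^r$, and the morphisms of level $0$ form a triangulated category. We use the same letter for a morphism and for its images at higher levels.

An object is \emph{$r$-acyclic} if its identity vanishes at level $r$. The distance $\dint(X,Y)$ is the infimum of the $r\geq0$ for which there are $\varphi\in\hom^r(X,Y)$ and $\psi\in\hom^r(Y,X)$ with $\psi\varphi=\id_X$ and $\varphi\psi=\id_Y$ at level $2r$. For $\dret(X,Y)$ only $\psi\varphi=\id_X$ is required. The versions $\sdint$ and $\sdret$ are the infima over all shifts of $Y$. All four satisfy the triangle inequality. Distances to $\langle\F\rangle$ are the same with or without the bar, and they do not change under shifts and translations.

\begin{lem}\label{lem:cones}
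Let $\alpha\colon X\to Y$ have level $0$.
\begin{itemize}
\item[a.] If $\alpha$ has a left and a right inverse at level $s$, then $\Cone(\alpha)$ is $2s$-acyclic.
\item[b.] If $\Cone(\alpha)$ is $s$-acyclic, then $\dint(X,Y)\leq s$.
\item[c.] If $X$ and $Y$ are at distance less than $r$ from $\langle\F\rangle$, then $\dint(\Cone(\alpha),\langle\F\rangle)\leq8r$.
\end{itemize}
\end{lem}

\begin{proof}
a. For any $Z$, raising the level by $s$ kills the kernel and the cokernel of the map $\hom(Z,X)\to\hom(Z,Y)$. By the long exact sequence, raising the level by $2s$ kills $\hom(Z,\Cone(\alpha))$. Take $Z=\Cone(\alpha)$.

b. The long exact sequences give a right inverse $\beta$ and a left inverse $\beta'$ at level $s$. At level $2s$ we have $\beta=\beta'\alpha\beta=\beta'$.

c. Interleavings with objects $X',Y'\in\langle\F\rangle$ give maps $\varphi\colon\Sigma^rX'\to X$ and $\psi\colon Y\to\Sigma^{-r}Y'$ of level $0$. Their cones are $4r$-acyclic by a. The octahedral axiom gives maps
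\[\Cone(\alpha)\longleftarrow\Cone(\alpha\varphi)\longrightarrow\Cone(\psi\alpha\varphi)\in\langle\F\rangle\]
whose cones are translates of these two. Now apply b twice.
\end{proof}

\subsection{Filtered Fukaya categories}\label{subsec:fuk}
Lagrangians are connected and carry a \emph{marking}, that is, a grading and a normalization of the action. In the exact case the normalization is a primitive $h_L$ of the Liouville form, and the coefficients are $\Z_2$. On $S^2$ and $\mathbb T^2$ the coefficients are the Novikov field $\La$ over $\Z_2$. We denote its variable by $T$ and its valuation ring by $\La_0$. Multiplication by $T^s$ lowers the action by $s$. Gradings take values in $\Z$, except on $S^2$, where a grading is an orientation and degrees are taken modulo $2$. The \emph{level} of a Floer chain is its action.

Ambrosioni \cite{Amb} proves the following. For each $\nu>0$ there are perturbation data \emph{of size $\nu$}, whose Floer Hamiltonians take values in $(\nu/2,\nu)$, for which the Fukaya category $\A$ is strictly unital and the operations
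\[\mu_d\colon CF(L_0,L_1)\otimes\dots\otimes CF(L_{d-1},L_d)\to CF(L_0,L_d)\]
do not increase the level. We need three features of his construction.
\begin{itemize}
\item[(F1)] $CF(L,L)$ is the Morse, or pearl, complex of a function on $L$ with a unique maximum. The critical points have level $0$, and the maximum is the strict unit $e_L$.
\item[(F2)] The operations count \emph{clusters}. These are trees of perturbed holomorphic polygons and disks, joined by gradient lines in the Lagrangians.
\item[(F3)] The data are chosen by induction on the length of the tuple of Lagrangians, as small generic perturbations of an explicit model. The increase of action along a cluster is at most the integral of the curvature of the Hamiltonian term. The data are designed so that this integral is non-positive for every map.
\end{itemize}

Filtered $\A$-modules form a TPC, and so do filtered twisted complexes. The Yoneda embedding sends twisted complexes to modules. It preserves cones, and it is full and faithful on persistence homology. We identify an object with its Yoneda module. The TPC in Theorem \ref{thm:main} is generated by the Yoneda modules and, at point i, by the modules of fibers. It is a full subcategory of the module category, so all distances can be measured in the latter.

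\subsection{The spectral metric}\label{subsec:spectral}
For $u\in HF(L,L')$, let $c_\A(u)$ be the infimum of the levels of its representatives. By the usual continuation estimate, these numbers have a limit $c(u)$ as the Floer Hamiltonian tends to zero, and $|c_\A(u)-c(u)|\leq\nu$. Since $HF^0(L,L)$ has dimension one, an isomorphism $u\in HF^0(L,L')$ is unique up to a scalar. We put
\begin{equation}\label{eq:gamma}
d_\gamma(L,L')=c(u)+c(u^{-1}),
\end{equation}
and $d_\gamma(L,L')=\infty$ if there is no isomorphism.

For a compactly supported Hamiltonian diffeomorphism $\phi$, let $\|\phi\|$ be the infimum of $\int_0^1\sup|H_t|\,dt$ over the Hamiltonians that generate it. If $L'=\phi(L)$, then $u$ is the image of the unit under the PSS map. So \eqref{eq:gamma} is the usual spectral distance, and it satisfies the standard bound $d_\gamma(L,\phi(L))\leq2\|\phi\|$; see \cite{KS}.

In $T^*N$, every closed exact Lagrangian has a grading for which it is isomorphic to the zero section over $\Z_2$ \cite{Ab2,Kr}, and we use this grading. Then $HF(L,L')=H^*(L)\cdot u$, so $c(u)$ is the largest spectral invariant of the pair. By Poincar\'e duality, $-c(u^{-1})$ is the smallest. Thus \eqref{eq:gamma} is their difference, which is the definition used in \cite{ABC}. This is our only use of \cite{Ab2,Kr}. On $\mathbb T^2$ we choose gradings so that circles which are isomorphic up to translation are isomorphic. There \cite{ABC} defines the metric as the limit of $2\sdint$ for $\nu\to0$, which is \eqref{eq:gamma} by the next lemma.

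\begin{lem}\label{lem:qi}
For all objects $L,L'$ of $\A$ we have
\[\tfrac12d_\gamma(L,L')-\nu\leq\sdint(L,L')\leq\tfrac12d_\gamma(L,L')+\nu .\]
In particular, $\sdint(L,\phi(L))\leq\|\phi\|+\nu$.
\end{lem}

\begin{proof}
An $r$-interleaving between $L$ and a shift of $L'$ gives an isomorphism $u$ with $c_\A(u)+c_\A(u^{-1})\leq2r$. Conversely, take cycles of levels $s$ and $s'$ that represent $u$ and $u^{-1}$. By (F1), $CF^0(L,L)$ and $CF^0(L',L')$ are spanned by the units. So both products of the two cycles equal the units at the chain level. After shifting $L'$, both cycles have level $(s+s')/2$, and they form an interleaving. Hence $2\sdint(L,L')=c_\A(u)+c_\A(u^{-1})$.
\end{proof}

Thus point i of Definition \ref{def:approx} holds with $A=2$ as soon as $\nu\leq\eta$.

\begin{rem}
As in \cite{ABC}, our equators are oriented. For unoriented equators, take the minimum of \eqref{eq:gamma} over the orientations, and forget the grading of $\A$. Lemma \ref{lem:qi} still holds. Indeed, split two inverse cycles into their even and odd parts, $u_0+u_1$ and $v_0+v_1$. For some $i$ we have $\mu_2(u_i,v_i)=c\,e_L$ with $c^{-1}\in\La_0$. Then $(u_i,c^{-1}v_i)$ is a homogeneous pair of inverses whose levels are no larger. The retracts constructed in \S\ref{sec:surfaces} remain retracts when the grading is forgotten.
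\end{rem}

\section{Nearby approximability}\label{sec:nearby}

\subsection{Setting}\label{subsec:setting}
Write $(q,p)$ for a point of $T^*N$, and $\lambda$ for the Liouville form. Put $D_r=\{|p|\leq r\}$ and $D=D_1$. The fiber over $y$ is denoted by $F_y$. Let $\A$ be the filtered Fukaya category of the closed exact Lagrangians in the interior of $D$. As usual, the perturbation data are standard near $\partial D$ and outside $D$. This means that the Hamiltonian vector fields vanish there, and that $J$ is a fixed cylindrical structure with $\lambda\circ J=d|p|$.

Let $\Q$ be a countable set of graded exact Lagrangians in $T^*N$, none of them contained in $D$. We assume that each is closed, or is the image of a fiber under a compactly supported Hamiltonian diffeomorphism. Choose data of size $\nu$ for the tuples $(K_0,\dots,K_d,Q)$, where the $K_i$ are objects of $\A$ and $Q\in\Q$, as in (F3). We obtain filtered $\A$-modules
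\[\Y(Q)\colon K\longmapsto CF(K,Q).\]

We make this choice so that \emph{the data do not depend on $Q$}, and so that they too are standard near $\partial D$ and outside $D$. This is possible for two reasons. Every polygon passes through the interior of $D$, so regularity is a generic condition for each $Q$. Since $\Q$ is countable, it can then be achieved for all $Q$ at once.

If $Q$ is closed, we can go on to choose data for the remaining tuples involving $Q$. This gives a filtered Fukaya category with one more object, and $\Y(Q)$ is the restriction to $\A$ of the Yoneda module of that object. Restriction does not increase distances. So Lemma \ref{lem:qi} gives
\begin{equation}\label{eq:hofer}
\sdint\bigl(L,\Y(\phi(L))\bigr)\leq\|\phi\|+\nu\qquad\text{if $L$ is an object of $\A$ and }\phi(L)\in\Q .
\end{equation}

\subsection{The main statement}

\begin{thm}\label{thm:nearby}
For every $\epsilon>0$ there is a finite set $X\subset N$ with the following property. For every $\nu>0$ there are perturbation data of size $\nu$ such that all objects $L$ of $\A$ satisfy
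\[\dint(L,\langle\F\rangle)\leq\epsilon+2\nu,\qquad\text{where }\F=\{\Y(F_x):x\in X\}.\]
\end{thm}

Together with Lemma \ref{lem:qi}, this proves Theorem \ref{thm:main} i. The geometric part of the proof is in \S\ref{subsec:steep} and \S\ref{subsec:move}. It is translated into algebra in \S\ref{subsec:algebra}.

\subsection{Small steep functions}\label{subsec:steep}

\begin{lem}\label{lem:steep}
Given $\epsilon,C>0$, there is a finite set $X\subset N$ with the following property. For every open $U\supset X$ there is a smooth $f\colon N\to\R$ with $|f|\leq\epsilon$ on $N$ and $|df|>C$ on $N\setminus U$.
\end{lem}

\begin{proof}
Let $n=\dim N$, and fix a smooth triangulation of $N$. Let $B$ bound the derivative of the triangulating map on each simplex. Subdivide barycentrically, at least once, until all edges have length at most $\delta$. Let $X$ be the set of vertices.

Each vertex is the barycenter of a simplex of the previous subdivision. If this simplex has dimension $k$, assign the value $k\epsilon/2n$ to the vertex. Extend these values affinely over the simplices. This gives a Lipschitz function $g\colon N\to[0,\epsilon/2]$, whose values at the two ends of any edge differ by at least $\epsilon/2n$.

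Direct each edge so that $g$ increases along it. The edge vector is tangent to all simplices that contain the edge. So it defines a continuous vector field $\xi$ on the open star of the edge, with
\[|\xi|\leq B\delta\qquad\text{and}\qquad dg(\xi)\geq\epsilon/2n\ \text{ almost everywhere}.\]
These open stars cover $N\setminus X$. A partition of unity therefore gives a continuous vector field $\xi$ on $N\setminus X$ with the same two properties.

Now mollify $g$ in finitely many charts, and patch the results $g_i$ by a partition of unity: $f=\sum\chi_ig_i$. Then
\[df(\xi)=\sum\chi_i\,dg_i(\xi)+\sum(g_i-g)\,d\chi_i(\xi).\]
The differential $dg$ is bounded, and $\xi$ is uniformly continuous near the compact set $N\setminus U$. So for a fine enough mollifier we have $|f|\leq\epsilon$ on $N$ and $df(\xi)\geq\epsilon/4n$ on $N\setminus U$. Hence $|df|\geq\epsilon/(4nB\delta)$ on $N\setminus U$. This exceeds $C$ if $\delta$ is small, and the choice of $\delta$ does not involve $U$.
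\end{proof}

\subsection{Moving a Lagrangian onto fibers}\label{subsec:move}
The next lemma is a special case of the observation in \cite{Us}.

\begin{lem}\label{lem:local}
Let $\psi_t$, $0\leq t\leq t_0\leq1$, be an isotopy of $N$ of speed at most $v>0$, starting at the identity. Let $\Psi_t$ be its lift to $T^*N$. There is a compactly supported Hamiltonian diffeomorphism $\theta$ such that $\|\theta\|\leq3v$ and $\theta(Q)\cap D_2=\Psi_{t_0}(Q)\cap D_2$ for every $Q\subset T^*N$.
\end{lem}

\begin{proof}
The Hamiltonian $H_t$ of $\Psi_t$ is, up to sign, the pairing of $p$ with the velocity of $\psi_t$. So $|H_t|\leq2v$ on $D_2$. The isotopy $\Psi_t^{-1}$ is generated by $-H_t\circ\Psi_t$, which is bounded by $2v$ on $\Psi_t^{-1}(D_2)$. Cut this Hamiltonian off outside a small neighborhood of $\Psi_t^{-1}(D_2)$. Its flow at time $t_0$ agrees with $\Psi_{t_0}^{-1}$ on $D_2$, and we let $\theta$ be the inverse of this map.
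\end{proof}

\begin{prop}\label{prop:move}
For every $\epsilon>0$ there is a finite set $X\subset N$ with the following property. For every closed Lagrangian $L\subset D$ there are an integer $k$ and compactly supported Hamiltonian diffeomorphisms $\phi_1,\phi_2,\dots$ of $T^*N$ such that $\|\phi_j\|\leq\epsilon$,
\[\phi_j(L)\cap D_2=\coprod_{i=1}^kF_{y_{ij}}\cap D_2,\]
and each $y_{ij}$ converges to a point of $X$ as $j\to\infty$.
\end{prop}

\begin{proof}
Take $X$ from Lemma \ref{lem:steep}, for the constants $\epsilon/3$ and $12$. Fix a small $\rho<\epsilon/27$ such that the balls $B(x,4\rho)$, $x\in X$, are disjoint and carry normal coordinates. Put $U=\bigcup_{x\in X}B(x,\rho)$, and let $f$ be the function given by the lemma. We move $L$ in three steps, each of norm at most $\epsilon/3$.

\emph{Step 1: translation.} Translate $L$ in the fibers by $df$. This is done by a cutoff of the Hamiltonian $\pm f(q)$. The resulting Lagrangian $L_1$ satisfies $|p|>11$ over $N\setminus U$.

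\emph{Step 2: straightening.} After a small Hamiltonian perturbation, $L_1$ is transverse to the zero section. Let $y_1,\dots,y_k\in U$ be the intersection points. In local coordinates near $y_i$, the Lagrangian is a graph
\[q=y_i+\partial S/\partial p,\qquad S(p)=O(|p|^2).\]
Replace $S$ by its product with a cutoff function that vanishes for $|p|\leq2r$ and equals $1$ for $|p|\geq3r$. This is achieved by a Hamiltonian of size $O(r^2)$ that moves points by $O(r)$. For small $r$ we obtain a Lagrangian $L_2$ with
\[L_2\cap D_r=\coprod_{i=1}^kF_{y_i}\cap D_r,\qquad\text{and}\qquad |p|>10\ \text{ on $L_2$ over }N\setminus U.\]

\emph{Step 3: contraction.} Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[3,\infty)$, with $|\chi'|\leq1$. For $0\leq t<1$ define
\[\psi_t(q)=\bigl(1-t\chi(|q|/\rho)\bigr)\,q\]
in the normal coordinates around each $x\in X$, and extend by the identity. The radial derivative of this map lies in $[1-t,4]$, and its angular derivatives lie in $[1-t,1]$. So $\psi_t$ is an isotopy of speed at most $3\rho$. If $\rho$ is small, then $\|d\psi_t\|\leq5$ in the Riemannian metric.

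Consider a point of $L_2$ that the lift $\Psi_t$ sends into $D_2$. It satisfies $|p|\leq10$, so it lies over $U$. Over $U$ we have
\[\Psi_t(q,p)=\bigl((1-t)q,\ p/(1-t)\bigr).\]
If $t$ is close to $1$, the point therefore lies in $D_r$. It follows that
\[\Psi_t(L_2)\cap D_2=\coprod_{i=1}^kF_{(1-t)y_i}\cap D_2 .\]
By Lemma \ref{lem:local}, a diffeomorphism of norm at most $9\rho<\epsilon/3$ produces the same intersection with $D_2$. Let $t$ run through a sequence that tends to $1$.
\end{proof}

\subsection{From geometry to modules}\label{subsec:algebra}

\begin{lem}\label{lem:decomp}
Suppose that $Q\cap D_2=\coprod_{i=1}^kF_{y_i}\cap D_2$, where $Q$ and the $F_{y_i}$ belong to $\Q$. Give each $F_{y_i}$ the marking induced from $Q$. Then $\Y(Q)$ is obtained from $0$ by $k$ cone attachments of level $0$, over translates of the modules $\Y(F_{y_i})$. If $k=1$, then $\Y(Q)=\Y(F_{y_1})$.
\end{lem}

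\begin{proof}
The primitive $h_Q$ is a constant $h_i$ on $F_{y_i}\cap D_2$. Number the fibers so that $h_1\leq\dots\leq h_k$. All chords lie in the interior of $D$. Hence $CF(K,Q)=\bigoplus_iCF(K,F_{y_i})$ as filtered vector spaces.

Consider a cluster whose input on $Q$ lies on $F_{y_i}$ and whose output lies on $F_{y_{i'}}$. Let $u$ be the component that has a boundary arc on $Q$, and suppose that $u$ leaves $D$. Choose a generic $r\in(1,2)$ below the maximum of $|p|\circ u$, and put $S=\{|p|\circ u\geq r\}$. This is a compact surface with corners, on which $u$ is holomorphic and non-constant. Its boundary consists of a part $\partial'S$ on the $Q$-arc and a part $\partial''S$ on which $|p|\circ u=r$.

The form $\lambda$ vanishes on $Q\cap D_2$. So the integral of $u^*\lambda$ over $\partial'S$ equals its integral over the whole $Q$-arc, which is $h_i-h_{i'}$. Let $\xi$ be a positively oriented tangent vector to $\partial''S$, and let $j$ be the complex structure of $S$. The vector $j\xi$ points into $S$, so
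\[\lambda(du(\xi))=-d|p|\bigl(du(j\xi)\bigr)\leq0 .\]
Stokes' theorem now gives
\[0<\int_Su^*\omega\leq h_i-h_{i'} .\]
The same computation shows that the other components stay in $D$. It also shows that all clusters defining $\Y(F_{y_i})$ stay in $D$.

So either $i'<i$, or the cluster stays in $D$. In the second case $i'=i$, because the $Q$-arc is connected. Hence the first $l$ summands form a submodule $\mathcal M_l$. The data do not depend on $Q$, so the clusters that define $\mathcal M_l/\mathcal M_{l-1}$ are exactly those that define $\Y(F_{y_l})$. The off-diagonal operations form a homomorphism $\Y(F_{y_l})[-1]\to\mathcal M_{l-1}$ of level $0$, whose cone is $\mathcal M_l$.
\end{proof}

The number $k$ depends on $L$. So when we move the $k$ fibers back to $X$, we cannot afford an error of size $\nu$ for each of them. This is the reason for the next lemma.

\begin{lem}\label{lem:cont}
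Let $\theta$ be a compactly supported Hamiltonian diffeomorphism. If $Q$ and $\theta(Q)$ belong to $\Q$, then $\sdint(\Y(Q),\Y(\theta(Q)))\leq\|\theta\|$.
\end{lem}

\begin{proof}
We use continuation maps with moving boundary conditions, as in \cite[\S8k]{Se}. Let $H$ generate an isotopy $\theta_t$ from the identity to $\theta$, and put $|H|=\int_0^1\sup|H_t|\,dt$. Transport the marking of $Q$ along this isotopy.

In a cluster, the component with the $Q$-arc is a strip $\R\times[0,1]$. The $Q$-arc is $\R\times\{1\}$, and the special points other than the two ends lie on $\R\times\{0\}$. These coordinates $(s,t)$ are unique up to translation in $s$. We count clusters together with a choice of such coordinates. We keep the same perturbation data, but impose the boundary condition
\[u(s,1)\in\theta_{\beta(s)}(Q),\]
where $\beta$ is a cutoff function that increases from $0$ to $1$. The data fit both ends of the strip, because they do not depend on $Q$. So the counts define a module homomorphism $\Y(Q)\to\Y(\theta(Q))$.

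The energy identity has one new term, namely $\pm\int\beta'(s)H_{\beta(s)}(u(s,1))\,ds$. The curvature term is non-positive by (F3). So the homomorphism has level at most $|H|$. The reversed isotopy gives a homomorphism in the other direction.

By gluing, each composite is homotopic to the count for the path that follows the isotopy and comes back. Shorten this path to a constant one. For the constant path, the only rigid solutions are the stationary strips, and they give the identity. All paths in this family have length at most $2|H|$, so the resulting homotopies have level at most $2|H|$.

To make these moduli spaces regular, add a generic term $G(s,t)\,dt$ to the Hamiltonian perturbation. Take $G$ supported over a small interior square of the strip, with one square for each passage along the isotopy. The resulting change of curvature is linear in $G$ and is supported over the squares. Given $\kappa>0$, we require that the integral of its supremum norm over each square be less than $\kappa$. This condition is open and convex, so it can be maintained in the usual induction over the strata of the moduli spaces. It raises the two bounds above by at most $\kappa$ and $2\kappa$. Since $\kappa$ is arbitrary, the lemma follows.
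\end{proof}

\subsection{Proof of Theorem \ref{thm:nearby}}
Take $X$ from Proposition \ref{prop:move}. Choose a countable set $\mathcal L$ of closed exact Lagrangians in the interior of $D$ that is $C^1$-dense among all of them. For each $L\in\mathcal L$, fix the maps $\phi_j$ and the points $y_{ij}$ given by the proposition.

For each such point $y$, let $x\in X$ be a nearest point. There is an isotopy of $N$, of speed $O(\dist(x,y))$, that takes $x$ to $y$. Lemma \ref{lem:local} then gives $\theta_y$ with
\[\|\theta_y\|=O(\dist(x,y)),\qquad\theta_y(F_x)\cap D_2=F_y\cap D_2 .\]
Let $\Q$ consist of all the Lagrangians $F_x$, $F_y$, $\theta_y(F_x)$ and $\phi_j(L)$. This set is countable. Choose the data as in \S\ref{subsec:setting}.

By Lemma \ref{lem:decomp} with $k=1$, the modules $\Y(F_y)$ and $\Y(\theta_y(F_x))$ agree up to shift and translation. By Lemma \ref{lem:cont}, it follows that
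\[\dint(\Y(F_y),\langle\F\rangle)=O(\dist(y,X)).\]

Fix $L\in\mathcal L$. By Lemma \ref{lem:decomp}, the module $\Y(\phi_j(L))$ is an iterated cone of $k$ modules whose distances to $\langle\F\rangle$ tend to $0$ as $j\to\infty$. The number $k$ does not depend on $j$. So Lemma \ref{lem:cones} c gives
\[\dint(\Y(\phi_j(L)),\langle\F\rangle)\longrightarrow0 .\]
By \eqref{eq:hofer}, we conclude that $\dint(L,\langle\F\rangle)\leq\epsilon+\nu$.

Finally, two $C^1$-close exact Lagrangians differ by a Hamiltonian diffeomorphism of small norm, by Weinstein's neighborhood theorem. So Lemma \ref{lem:qi} extends the estimate to all objects of $\A$, at the cost of one more $\nu$. \qed

\section{A trace criterion and retract approximability}\label{sec:surfaces}

\subsection{The results}
In this section $M$ is the round sphere or the torus $\R^2/\Z^2$, with area $1$. A \emph{curve} is an equator in the first case, and a non-contractible embedded circle in the second. We use Morse functions with two critical points. Thus, for every curve $K$,
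\[CF(K,K)=\La e_K\oplus\La z_K,\qquad|e_K|=0,\quad|z_K|=1,\quad\mu_1=0 .\]

Fix $m\geq3$ and put $a=1/2m$. We define a family $\B$ and a test curve $K_0$.
\begin{itemize}
\item[-] On $S^2$, the family $\B$ consists of $m$ great circles $L_0,\dots,L_{m-1}$ through the poles, at consecutive angles $\pi/m$. The curve $K_0$ is the horizontal equator.
\item[-] On $\mathbb T^2$, put $G=\{y=0\}$ and $F_s=\{x=s\}$. The family $\B$ consists of $G$ and the $2m$ curves $F_{ja}$. The test curve is $K_0=F_{a/2}$.
\end{itemize}
Below, the constants in $O(\nu)$ depend only on $m$.

\begin{thm}\label{thm:surfaces}
For every $\nu>0$ there are perturbation data of size $\nu$ such that every curve $K$ satisfies $\dret(K,\langle\B\rangle)\leq a+O(\nu)$.
\end{thm}

Choose first $m$ large and then $\nu$ small. Together with Lemma \ref{lem:qi}, the theorem then proves points ii and iii of Theorem \ref{thm:main}.

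\subsection{Perturbation data and duality}\label{subsec:duality}
Put $\B^+=\B\cup\{K_0\}$. On these curves, fix Morse functions whose critical points are not intersection points. Call another curve \emph{generic} if it is transverse to the members of $\B^+$ and avoids their critical points. Choose the critical points of a generic curve away from the members of $\B^+$.

Let $L\in\B^+$, and let $K$ be generic or another member of $\B^+$. For the pairs $(K,L)$ and $(L,K)$ we use constant Floer Hamiltonians. We use the unperturbed Cauchy--Riemann equation for the following tuples and their subtuples: $(K,L,K)$, $(L,K,L)$, and the tuples whose polygons are counted in \S\ref{subsec:sphere} and \S\ref{subsec:torus}.

These choices are regular. On a surface, non-constant holomorphic polygons are automatically regular, and the rigid ones are the immersed polygons with convex corners \cite[\S13a--b]{Se}. The constant polygons that occur for our tuples have at most three special points, and they are regular as well. All other data are chosen as in (F3).

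For $x\in CF(K,L)$ and $y\in CF(L,K)$, let $\langle x,y\rangle$ be the coefficient of $z_K$ in $\mu_2(x,y)$. It counts strips with a boundary marked point from which a gradient line runs to the minimum $z_K$. The last condition is open. A non-constant strip is therefore never rigid, since its marked point can move. Each constant strip contributes $1$. Hence:
\begin{equation}\label{eq:duality}
\text{the points of $K\cap L$ form dual bases of $CF(K,L)$ and $CF(L,K)$.}
\end{equation}
The same holds with $K$ and $L$ exchanged, so $\langle x,y\rangle=\langle y,x\rangle$.

Now let $K$ be generic, and let $E$ be a filtered twisted complex over $\B$. Its constituents $E_1,\dots,E_k$ are shifts and translates of curves in $\B$. Its differential $\delta$ has level at most $0$, and it maps $E_i$ to $E_j$ only for $i<j$. We write $\mu_d$ also for the operations on twisted complexes, and we define $\langle x,y\rangle$ on $\hom(K,E)\otimes\hom(E,K)$ as before. Since $\mu_1=0$ on $CF(K,K)$, we have $\langle\mu_1x,y\rangle=\langle x,\mu_1y\rangle$.

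\begin{lem}\label{lem:perfect}
This pairing is perfect. A linear functional of level $s$ on $\hom(K,E)$ is represented by an element of $\hom(E,K)$ of level at most $s+2k\nu$.
\end{lem}

\begin{proof}
The map $P\colon\hom(E,K)\to\hom(K,E)^\vee$ does not increase levels. It is block triangular, and its diagonal part $P_0$ is given by \eqref{eq:duality}. The levels of two dual generators add up to at most $2\nu$, so $P_0^{-1}$ has level at most $2\nu$. Since $P_0^{-1}(P-P_0)$ is strictly triangular, we have $P^{-1}=\sum_{i<k}(P_0^{-1}(P-P_0))^iP_0^{-1}$.
\end{proof}

\subsection{The trace criterion}
We call $E$ \emph{even} if each curve of $\B$ occurs an even number of times among its constituents, ignoring shifts and translations. Suppose that $E$ is even and $r$-acyclic. For any curve $K$, put
\[V=\hom(K,E)=\bigoplus_iV_i,\qquad V_i=\hom(K,E_i).\]
Denote the differential of $V$ by $d$, and put $z_V=\mu_2(z_K,\cdot)\colon V\to V$. Since $E$ is $r$-acyclic, there is $h\colon V\to V$, of degree $-1$ and level at most $r$, with $dh+hd=\id$. Define
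\[\tau(K)=\tr(h\,z_V)\in\La .\]

We will use two facts about traces.
\begin{itemize}
\item[(T1)] A chain map $R\colon V\to V$ has trace zero, because $R=d(hR)+(hR)d$. In particular, $\tau(K)$ does not depend on the choice of contraction $h$.
\item[(T2)] Call $R\in\End(V)$ \emph{balanced} if it maps each $V_i$ into $\bigoplus_{j\geq i}V_j$, and its diagonal block on $V_i$ depends only on the curve underlying $E_i$. Since $E$ is even, a balanced $R$ has trace zero. Hence
\[\tr\bigl(h(dR+Rd)\bigr)=\tr\bigl((hd+dh)R\bigr)=\tr R=0 .\]
\end{itemize}

\begin{prop}\label{prop:criterion}
Let $E$ be even and $r$-acyclic, with $k$ constituents. If $K$ is generic and $\tau(K)$ is a unit of $\La_0$, then $\dret(K,\langle\B\rangle)\leq r/2+k\nu$.
\end{prop}

\begin{proof}
Consider $W=V^\vee\otimes E$, with differential $d^\vee\otimes\id+\id\otimes\delta$. By strict unitality, $\hom(K,W)$ is $V^\vee\otimes V=\End(V)$, with differential $R\mapsto dR+Rd$. Moreover, $\mu_2(z_K,R)=z_VR$. The pairing for $W$ is the tensor product of the pairing for $E$ with the tautological pairing of $V^\vee$ and $V$.

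If $L$ is the curve underlying $E_i$, then $V_i^\vee\otimes E_i$ is canonically $CF(K,L)^\vee\otimes L$. Define
\[C=\bigoplus_{L}CF(K,L)^\vee\otimes L\ \oplus\ \bigoplus_{i<j}V_i^\vee\otimes E_j\ \subset\ W .\]
Here $L$ runs over the curves that occur in $E$, and the summand for $L$ is embedded diagonally in the corresponding blocks $V_i^\vee\otimes E_i$. The differential of $W$ preserves $C$. The space $\hom(K,C)$ consists exactly of the balanced endomorphisms of $V$.

We check that $C$ is a filtered twisted complex over $\B$. Order its blocks by $j-i$. The differential maps each block to itself and to later blocks. Within a block it is $\mu_1^\vee\otimes e$. Gaussian elimination over the valuation ring $\La_0$ gives a homogeneous basis of $V_i^\vee$, compatible with the filtration, that contains a basis of $\ker\mu_1^\vee$. List the vectors of this kernel last. The differential of $C$ is then strictly triangular. In particular, $C\in\langle\B\rangle$.

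The identity of $V$ is balanced. So it defines a cycle $u\in\hom(K,C)$, of degree $0$ and level at most $0$.

The functional $R\mapsto\tr(hR)$ on $\End(V)$ has level at most $r$. By Lemma \ref{lem:perfect} for $E$, it is represented by an element of $\hom(W,K)$ of degree $0$ and level at most $r+2k\nu$. Let $v$ be the restriction of this element to $C$. For every $R\in\hom(K,C)$, (T2) gives
\[\langle R,\mu_1v\rangle=\tr\bigl(h(dR+Rd)\bigr)=0 .\]
The pairing for $C$ is perfect, so $v$ is a cycle.

For degree reasons, $\mu_2(u,v)=c\,e_K$ with $c\in\La$. The product is associative on cohomology, and $CF(K,K)$ has zero differential. Therefore
\[c\,z_K=\mu_2(z_K,\mu_2(u,v))=\mu_2(\mu_2(z_K,u),v),\]
and so $c=\langle z_V,v\rangle=\tr(hz_V)=\tau(K)$. As $\tau(K)$ is a unit of $\La_0$, the left inverse $\tau(K)^{-1}v$ of $u$ has the same level as $v$. Shift $C$ so that both maps have level at most $r/2+k\nu$.
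\end{proof}

\begin{lem}\label{lem:indep}
If $K$ is generic, then $\tau(K)=\tau(K_0)$.
\end{lem}

\begin{proof}
Let $(K,K')$ be a pair that satisfies \eqref{eq:duality}, with $HF(K,K')\neq0$. We claim that $\tau(K)=\tau(K')$.

By duality there are homogeneous cycles $x\in CF(K,K')$ and $y\in CF(K',K)$ with $\langle x,y\rangle=\langle y,x\rangle=1$. Thus $\mu_2(x,y)=z_K$ and $\mu_2(y,x)=z_{K'}$. Put $V'=\hom(K',E)$, and let $h'$ be a contraction of $V'$. Multiplication by $x$ and by $y$ gives chain maps $x^*\colon V'\to V$ and $y^*\colon V\to V'$. The $A_\infty$-relations give
\[z_V=x^*y^*+dR+Rd,\qquad R=\mu_3(x,y,\cdot),\]
and $R$ is balanced. So $\tau(K)=\tr(hx^*y^*)$ by (T2). In the same way, $\tau(K')=\tr(h'y^*x^*)=\tr(x^*h'y^*)$. The sum of these two numbers is the trace of $(hx^*+x^*h')y^*$. This is a chain map, so the claim follows from (T1).

On $S^2$ all equators are Hamiltonian isotopic, so $HF(K,K_0)\neq0$. On $\mathbb T^2$, the curve $K$ has non-zero intersection number with $K_0$ or with $G$, and $G$ has non-zero intersection number with $K_0$. The corresponding Floer groups have non-zero Euler characteristic. So we can apply the claim once or twice.
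\end{proof}

It remains to find one suitable $E$ on each surface.

\begin{prop}\label{prop:E}
On both surfaces there is an even, $(2a+O(\nu))$-acyclic twisted complex $E$ over $\B$, with at most $6m$ constituents, such that $\tau(K_0)$ is a unit of $\La_0$.
\end{prop}

In both cases $E$ will be a direct sum of cones $\Cone(f)$, for which $f_*=\mu_2(\cdot,f)$ is bijective on the chains $\hom(K_0,\cdot)$. For such a cone we may take $h=f_*^{-1}$. Its contribution to $\tau(K_0)$ is then
\begin{equation}\label{eq:tau}
\tr\bigl(f_*^{-1}\circ\mu_3(z_{K_0},\cdot,f)\bigr).
\end{equation}
The morphisms that we use have level $O(\nu)$. Constituents are tacitly shifted by $O(\nu)$ so that all differentials have level at most $0$.

\subsection{Equators on the $2$-sphere}\label{subsec:sphere}
Put $L_m=L_0$. For two distinct great circles the Floer complex has rank $2$, and so does its cohomology. Hence its differential vanishes. Let $f_j\in CF(L_j,L_{j+1})$ be the north pole, and let $g_j\in CF(L_{j+1},L_j)$ be the south pole.

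The circles of $\B^+$ cut each hemisphere into $2m$ triangles of area $a/2$. Two opposite northern triangles lie between $L_j$ and $L_{j+1}$. Choose the direction of the numbering so that their sides occur in the order $K_0,L_j,L_{j+1}$. The sides of their mirror images in the south then occur in the order $K_0,L_{j+1},L_j$.

A triangle counted by $\mu_2(x,f_j)$, with $x\in K_0\cap L_j$, is immersed and has geodesic sides. Its angles are $\pi/2$, $\pi/2$ and $\pi/m$. By Gauss--Bonnet its area is $a/2$. It covers the small triangle at its northern corner, so it equals that triangle. The same argument applies to $g_j$.

Thus $f_{j*}$ sends each point of $K_0\cap L_j$ to $T^{a/2}$ times the adjacent point of $K_0\cap L_{j+1}$. The map $g_{j*}$ does the same in the opposite direction. So both composites are $T^a\,\id$. It follows that the two products of $f_j$ and $g_j$ have degree $0$, and hence that they equal $T^a$ times the units. Translate the target of $f_j$, if necessary, so that $f_j$ has degree $0$. By Lemma \ref{lem:cones} a,
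\[E=\bigoplus_{j=0}^{m-1}\Cone(f_j)\]
is $(2a+O(\nu))$-acyclic. Each $L_j$ occurs twice in $E$.

The operation $\mu_3(z_{K_0},\cdot,f_j)$ counts those of the same two triangles whose base contains the point $z_{K_0}$. Clusters that also contain a non-constant disk are not rigid, because such a disk adds at least $2$ to the index. So \eqref{eq:tau} is the number of northern triangles between $L_j$ and $L_{j+1}$ whose base contains $z_{K_0}$. The bases of all the northern triangles tile $K_0$. Hence $\tau(K_0)=1$. \qed

\subsection{Non-contractible circles on the $2$-torus}\label{subsec:torus}
Grade the curves so that the point $G\cap F_s$ gives generators $\alpha_s\in CF^0(G,F_s)$ and $\beta_s\in CF^1(F_s,G)$. By \eqref{eq:duality},
\[\mu_2(\alpha_s,\beta_s)=z_G,\qquad\mu_2(\beta_s,\alpha_s)=z_{F_s}.\]
Also, $CF(F_s,F_t)=0$ for $s\neq t$. Choose the Morse function on $G$ so that a single gradient line contains all the points $G\cap F_s$ with $F_s\in\B^+$. Put $c(s,t)=1$ if $s$ comes after $t$ on this line, and $c(s,t)=0$ otherwise.

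For $s\notin\Z$, define
\[Z(s)=\sum_{n\geq1,\ l\in\Z}T^{n|s+l|},\qquad Z'(s)=\sum_{n\geq1,\ l\in\Z}n\,T^{n|s+l|}.\]
These series are even and $1$-periodic in $s$, and they vanish at $s=1/2$. For $0<|s|<1/2$, both have leading term $T^{|s|}$.

For $s\neq t$ we have
\begin{equation}\label{eq:rect}
\begin{aligned}
\mu_3(\beta_s,\alpha_t,\beta_t)&=\bigl(c(s,t)+Z(s-t)\bigr)\beta_s,\\
\mu_4(z_{F_s},\beta_s,\alpha_t,\beta_t)&=Z'(s-t)\,\beta_s .
\end{aligned}
\end{equation}
To see this, lift the polygons to $\R^2$. They are the rectangles with vertical sides on $x=s$ and $x=t+l$, and with integer height $n\geq1$. There is one for each pair $(n,l)$, up to deck transformations. Its side on $F_s$ passes $n$ times through $z_{F_s}$.

There are no non-constant strips or disks, so only one other cluster can occur. It consists of the constant strip at $G\cap F_t$, a gradient line in $G$, and the constant strip at $G\cap F_s$. It contributes $c(s,t)$ to $\mu_3$. It does not meet $z_{F_s}$, so it does not contribute to $\mu_4$.

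\subsubsection*{The twisted complex}
For $j\in\Z/2m$, put $t=ja$ and $t'=t+a+\frac12$. Let $I_j$ be the arc $[t,t']\subset\R/\Z$, and define
\[C_j=\bigl(F_t\oplus F_{t'}\oplus G,\ \ \delta=\beta_t+\beta_{t'}\bigr).\]
The two longitudes of $C_{j+m}$ lie over $t+a$ and $t+\frac12$, which are interior points of $I_j$. For $\lambda_j\in\La_0$, consider the morphism of degree $0$
\[f_j=\lambda_je_G+\alpha_t+\alpha_{t'}\colon C_{j+m}\longrightarrow C_j .\]
For $s\neq t,t'$, put
\[\varphi_j(s)=\lambda_j+c(s,t)+c(s,t')+Z(s-t)+Z(s-t').\]
As a function of $s$, the sum $c(s,t)+c(s,t')$ is the indicator of one of the two arcs with ends $t$ and $t'$. So we can choose $\lambda_j$ such that
\begin{equation}\label{eq:phi}
\varphi_j(s)=\mathbf 1_{s\notin I_j}+Z(s-t)+Z(s-t')+Z(a).
\end{equation}
Then $\varphi_j$ vanishes at $t+a$ and at $t+\frac12$. By \eqref{eq:rect},
\[\mu_1(f_j)=2z_G+\varphi_j(t+a)\,\beta_{t+a}+\varphi_j(t+\tfrac12)\,\beta_{t+1/2}=0 .\]
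We define
\[E=\bigoplus_{j=0}^{m-1}\Cone(f_j).\]
Its constituents are those of $C_0,\dots,C_{2m-1}$. Thus $G$ occurs $2m$ times and each longitude occurs twice, so $E$ is even.

\subsubsection*{Acyclicity}
Put $s_0=a/2$, so that $K_0=F_{s_0}$. We have $\hom(K_0,C_j)=\La\beta_{s_0}$, and $f_{j*}$ is multiplication by $\varphi_j(s_0)$. The leading term of this number can be read off from \eqref{eq:phi}.
\begin{itemize}
\item[-] For $j=0$ or $j=m$, the point $s_0$ lies in $I_j$. Its distance is $a/2$ from one end and larger from the other. The leading term is $T^{a/2}$.
\item[-] For $0<j<m$, the point $s_0$ is not in $I_j$. The leading term is $1$.
\item[-] For $m<j<2m$, the point $s_0$ lies in $I_j$, at distance at least $3a/2$ from both ends. The leading term is $T^a$.
\end{itemize}
So $\varphi_j(s_0)\varphi_{j+m}(s_0)$ has leading term $T^a$ for every $j$.

Next, every cycle of degree $0$ in $\hom(C_j,C_j)$ is a multiple of the identity. Indeed, the degree $0$ part has basis $\alpha_t,\alpha_{t'},e_{F_t},e_{F_{t'}},e_G$. The generator $z_{F_t}$ appears in the differential of $\alpha_t$, and in that of no other basis vector. The same holds for $t'$. So a cycle is a combination of the three units. The coefficients of $\beta_t$ and $\beta_{t'}$ in its differential then force the three coefficients to be equal.

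Hence both products of $f_j$ and $f_{j+m}$ are multiples of the identity. Their action on $\hom(K_0,\cdot)$ shows that the factor is $\varphi_j(s_0)\varphi_{j+m}(s_0)$, which has valuation $a$. By Lemma \ref{lem:cones} a, the complex $E$ is $(2a+O(\nu))$-acyclic.

\subsubsection*{The trace}
By \eqref{eq:tau}, \eqref{eq:rect} and strict unitality,
\[\tau(K_0)=\sum_{j=0}^{m-1}\frac{Z'(s_0-ja)+Z'(s_0-ja-a-\frac12)}{\varphi_j(s_0)} .\]
For $j=0$, the numerator and the denominator both have leading term $T^{a/2}$. For $0<j<m$, the numerator has positive valuation and the denominator has leading term $1$. So $\tau(K_0)$ has leading term $1$. This completes the proof of Proposition \ref{prop:E}. \qed

\subsection{Proof of Theorem \ref{thm:surfaces}}
Let $K$ be generic, and take $E$ from Proposition \ref{prop:E}. By Lemma \ref{lem:indep}, $\tau(K)$ is a unit of $\La_0$. Proposition \ref{prop:criterion} then gives $\dret(K,\langle\B\rangle)\leq a+O(\nu)$.

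Any curve can be made generic by a Hamiltonian diffeomorphism of arbitrarily small norm. By Lemma \ref{lem:qi}, the same estimate holds for all curves, at the cost of one more $\nu$. This completes the proof of Theorem \ref{thm:surfaces}, and with it that of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{Ab1} M.~Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. Inst. Hautes \'Etudes Sci. 112 (2010), 191--240.

\bibitem{Ab2} M.~Abouzaid, \emph{Nearby Lagrangians with vanishing Maslov class are homotopy equivalent}, Invent. Math. 189 (2012), 251--313.

\bibitem{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010), 627--718.

\bibitem{Amb} G.~Ambrosioni, \emph{Filtered Fukaya categories}, arXiv:2306.13600.

\bibitem{ABC} G.~Ambrosioni, P.~Biran and O.~Cornea, \emph{Approximability for Lagrangian submanifolds}, arXiv:2601.12506.

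\bibitem{BCZ} P.~Biran, O.~Cornea and J.~Zhang, \emph{Triangulation, persistence, and Fukaya categories}, arXiv:2304.01785.

\bibitem{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024), 499--635.

\bibitem{GVZ} S.~Guillermou, C.~Viterbo and B.~Zhang, \emph{Density of fibers for the filtered Fukaya category of $T^*N$}, arXiv:2602.21759.

\bibitem{KS} A.~Kislev and E.~Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. 25 (2021), 3257--3350.

\bibitem{Kr} T.~Kragh, \emph{Parametrized ring-spectra and the nearby Lagrangian conjecture}, with an appendix by M.~Abouzaid, Geom. Topol. 17 (2013), 639--731.

\bibitem{Po} A.~Polishchuk, \emph{Massey and Fukaya products on elliptic curves}, Adv. Theor. Math. Phys. 4 (2000), 1187--1207.

\bibitem{Se} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2008.

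\bibitem{Sh} D.~Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. 106 (2013), 1--32.

\bibitem{Us} M.~Usher, \emph{Observations on the Hofer distance between closed subsets}, arXiv:1409.2577.

\end{thebibliography}

\end{document}
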